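\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,fullpage,url}
\DeclareMathOperator{\KP}{\mathit{K}}
\newcommand{\prof}{\mathbf{K}}
\newcommand{\cnd}{\,|\,}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\begin{document}

\title{Entropy inequalities for prefix complexity:\\ a topological argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every linear inequality for Shannon entropies is known to hold for Kolmogorov complexities up to a logarithmic error. We show that for prefix complexity the logarithm is not needed: every entropy inequality with rational (or just computable) coefficients is true with $O(1)$-precision. Until now this was known only for Shannon inequalities, and was open even for the Zhang--Yeung inequality.

We also show that the combinatorial translation of every entropy inequality holds exactly, without the usual polynomial factors. These results answer two questions of Romashchenko, Shen and Zimand. Both are derived from the non-contractibility of a sphere, applied to a simplex of probability distributions. A similar argument gives a converse: every vector that lies well inside the entropy cone is, with $O(1)$-precision, the complexity profile of a tuple of strings.
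\end{abstract}

\section{Introduction}

This paper is about the error term in linear inequalities for Kolmogorov complexity.\footnote{The prefix complexity $\KP(u)$ of a string, or of a tuple of strings, is the length of its shortest self-delimiting program. We need four standard facts. The relation $\KP(u)\le j$ is enumerable. The sum $\sum_u 2^{-\KP(u)}$ is at most $1$ (Kraft's inequality). If $P$ is a non-negative lower semicomputable function with a finite sum, then $\KP(u)\le\log(1/P(u))+O(1)$ (the coding theorem). Finally, $\KP(u,v)=\KP(v)+\KP(u\cnd v,\KP(v))+O(1)$ (the formula for a pair). All of them can be found in~\cite{suv}.

Logarithms are binary, and random variables take finitely many values. For a tuple $x=(x_1,\ldots,x_n)$ and a set of indices $I$, we write $x_I$ for the tuple formed by the $x_i$ with $i\in I$; the same notation is used for random variables.}
Hammer, Romashchenko, Shen and Vereshchagin~\cite{hrsv} proved that a linear inequality holds for the entropies of all tuples of random variables if and only if it holds for the complexities of all tuples of strings up to an $O(\log N)$ term, where $N$ bounds the complexities involved. For plain complexity the logarithm cannot be dropped, even in the bound for the complexity of a pair. Prefix complexity behaves better. The formula for a pair, due to Levin, G\'acs~\cite{gacs} and Chaitin~\cite{chaitin}, implies that
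$$
\KP(x)+\KP(x,y,z)\le\KP(x,y)+\KP(x,z)+O(1).
$$
So all \emph{Shannon inequalities}, i.e., non-negative combinations of instances of this one, are true with a bounded error.

Starting from four variables, there are other inequalities. The first was discovered by Zhang and Yeung~\cite{zy98}; it can be written as
\begin{multline}\label{eq:zy}
H(\xi_1)+2H(\xi_3)+2H(\xi_4)+H(\xi_{12})+4H(\xi_{134})+H(\xi_{234})\\
\le 3H(\xi_{13})+3H(\xi_{14})+3H(\xi_{34})+H(\xi_{23})+H(\xi_{24}).
\end{multline}
Mat\'u\v s~\cite{matus} showed that no finite list of inequalities implies all the others, and no description of them is known. For non-Shannon inequalities only logarithmic precision has been available. The loss is built into the method of~\cite{hrsv}: a tuple is replaced by the set of all tuples of the same ``type'', and a type is a list of numbers that takes $O(\log N)$ bits to write down. In their list of open problems, Romashchenko, Shen and Zimand~\cite[Q2]{open} ask whether all entropy inequalities, or at least the known non-Shannon ones, hold for prefix complexity with $O(1)$-precision. They also ask~\cite[Q3]{open} whether the corresponding polynomial factors can be removed from the combinatorial versions of these inequalities.

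We answer both questions in the affirmative (Theorems~\ref{thm:main} and~\ref{thm:split}, respectively). For the first one we assume that the coefficients are computable real numbers, for example rational ones; for the second one they are arbitrary.

Our argument resembles that of Romashchenko and Shen~\cite{rs}, who used topology to pass from logarithmic to constant precision in some \emph{existence} theorems. Instead of constructing the required object, one takes a whole family of candidates, controls only the boundary of this family, and concludes that some candidate hits the target, since a sphere cannot be contracted. An inequality is a \emph{universal} statement, but to prove it we have to show that some short descriptions exist. We take probability distributions, viewed as description methods, for the candidates.

The simplest case shows how this works. Let $\mu$ be a distribution on quadruples of strings, and let $\mu_I$ be its marginals. Call $\mu$ \emph{good} for a quadruple $x$ if \eqref{eq:zy} remains true when each $H(\xi_I)$ on the left is replaced by the code length $\log(1/\mu_I(x_I))$, and each $H(\xi_J)$ on the right is replaced by $\KP(x_J)$. Entropy is at most the expected complexity, so \eqref{eq:zy} says that every $\mu$ is good on average, and hence for at least one point of its support. Now take two quadruples $x$ and $y$, and move a unit mass gradually from $x$ to $y$. At the start the distribution is good for $x$, at the end it is good for $y$, and at every moment it is good for one of them. Both conditions are closed and a segment is connected, so at some moment the distribution is good for both. Nothing is lost in this argument, and we shall see that it works for any number of tuples.

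\section{From averages to individual tuples}\label{sec:pointwise}

Fix $n$, and consider $n$-tuples of strings. It is convenient to allow conditional entropies from the start. A \emph{term} is a pair $t=(I\cnd J)$ of disjoint subsets of $\{1,\ldots,n\}$, where $I$ is not empty. If a random tuple $\xi$ has distribution $\mu$, we let $H_t(\mu)=H(\xi_I\cnd\xi_J)$. A term with empty $J$ is called \emph{unconditional} and is identified with $I$. Every linear inequality can be written in the form
\begin{equation}\label{eq:general}
\sum_{s\in L}\alpha_s H_s(\mu)\le\sum_{t\in R}\beta_t H_t(\mu),
\end{equation}
where $L$ and $R$ are disjoint sets of terms and all the coefficients are positive. We assume that $L$ is not empty, since otherwise the inequality is trivial. We call \eqref{eq:general} \emph{valid} if it holds for every $\mu$ with finite support.

A \emph{weight} for a term $t=(I\cnd J)$ is a non-negative function $p(u\cnd v)$, where $u$ and $v$ are possible values of $x_I$ and $x_J$, such that $\sum_u p(u\cnd v)\le1$ for every $v$. We abbreviate $p(x_I\cnd x_J)$ to $p(x)$. Every distribution $\mu$ provides a weight $\mu_t$ formed by its conditional probabilities (we let $\mu_t(u\cnd v)=0$ if $v$ has probability zero). By Gibbs' inequality, every weight $p$ for $t$ satisfies
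\begin{equation}\label{eq:gibbs}
H_t(\mu)=\sum_x\mu(x)\log\frac1{\mu_t(x)}\le\sum_x\mu(x)\log\frac1{p(x)},
\end{equation}
where $x$ runs over the support of $\mu$. The next statement is the core of the paper.

\begin{thm}\label{thm:pointwise}
Let \eqref{eq:general} be a valid inequality with real coefficients. For every finite set $A$ of tuples and for all weights $p_t$ \textup($t\in R$\textup) there exist weights $q_s$ \textup($s\in L$\textup) such that
$$
\prod_{s\in L}q_s(x)^{\alpha_s}\ \ge\ \prod_{t\in R}p_t(x)^{\beta_t}
\qquad\text{for every $x\in A$.}
$$
\end{thm}

\noindent
\emph{Remark:} For Shannon inequalities with an unconditional left-hand side, the weights $q_s$ can be built by following a derivation of the inequality step by step; see Abo Khamis, Ngo and Suciu~\cite{express}. In our situation there is no derivation to follow. The statement is also related to the convex duality between entropy inequalities and inequalities of Brascamp--Lieb type~\cite{cc,lccv}, which offers another route to it.

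\begin{proof}
Denote the right-hand side by $w(x)$; it lies between $0$ and $1$. Tuples with $w(x)=0$ impose no restriction, so we delete them from $A$. We may assume that $A$ is still not empty. Choose $W>0$ such that $\log(1/w(x))<W$ for all $x\in A$.

Our space of parameters is the simplex $\Delta$ of all probability distributions on $A$. Its center is the uniform distribution $\nu$. Conditional probabilities are not continuous near the boundary of $\Delta$, so we fix $\eps\in(0,1/2)$ and shift each $\mu\in\Delta$ slightly towards the center:
$$
\mu^\eps=(1-\eps)\mu+\eps\nu.
$$
For $x\in A$ consider the ``surplus''
$$
g_x(\mu)=\sum_{s\in L}\alpha_s\log\mu^\eps_s(x)+\log\frac1{w(x)}.
$$
It depends continuously on $\mu$, because $\mu^\eps$ gives probability at least $\eps/|A|$ to each point of $A$. Note also that $g_x(\mu)<W$. We look for a distribution $\mu$ whose surpluses are all almost non-negative.

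First we check that this is true on average. Using \eqref{eq:gibbs} and then \eqref{eq:general}, we get
$$
\sum_{x\in A}\mu^\eps(x)g_x(\mu)\ \ge\
-\sum_{s\in L}\alpha_sH_s(\mu^\eps)+\sum_{t\in R}\beta_tH_t(\mu^\eps)\ \ge\ 0.
$$
The part $\eps\nu$ of $\mu^\eps$ contributes less than $\eps W$ to the first sum. Hence $(1-\eps)\sum_x\mu(x)g_x(\mu)>-\eps W$. Letting $\delta=2\eps W$, we obtain
\begin{equation}\label{eq:average}
\sum_{x\in A}\mu(x)\bigl(g_x(\mu)+\delta\bigr)>0\qquad\text{for every $\mu\in\Delta$.}
\end{equation}

Now define a mapping $\Phi\colon\Delta\to\Delta$. Let
$$
f_x(\mu)=\mu(x)\cdot\max\bigl(0,\ g_x(\mu)+\delta\bigr),
$$
and let $\Phi(\mu)$ be the distribution that gives probability $f_x(\mu)/\sum_{y\in A}f_y(\mu)$ to $x$. This mapping has two properties.
\begin{itemize}
\item It is defined and continuous on all of $\Delta$, since the denominator is positive by~\eqref{eq:average}.
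\item It sends every face of $\Delta$ into the same face, since $\mu(x)=0$ implies $f_x(\mu)=0$.
\end{itemize}
Thus the image of the boundary wraps once around the center of the simplex, and the center must have a preimage (see Proposition~\ref{prop:top}(a) in the next section). Take $\mu$ with $\Phi(\mu)=\nu$. Then $f_x(\mu)>0$, and so $g_x(\mu)>-\delta$, for \emph{every} $x\in A$. In other words,
$$
\prod_{s\in L}\mu^\eps_s(x)^{\alpha_s}>2^{-2\eps W}w(x)\qquad\text{for every $x\in A$.}
$$

Finally, let $\eps$ tend to $0$; the distribution $\mu$ depends on $\eps$. The weights $\mu_s^\eps$ take values in $[0,1]$ and vanish outside a finite set determined by $A$. So along some subsequence all of them converge. Their limits $q_s$ are weights and satisfy the required inequality.
\end{proof}

\section{Topological tools}\label{sec:top}

Let us state exactly what we need from topology. The first statement below was used in the preceding proof; it is a form of the lemma of Knaster, Kuratowski and Mazurkiewicz~\cite{kkm}. The second one is the discrete covering argument of~\cite{rs}, and will be used in Section~\ref{sec:converse}. From now on, norms and distances in $\mathbb{R}^d$ are taken in the sup-norm. Two points of an integer grid are \emph{neighbors} if they differ by $1$ in one coordinate and agree in the others.

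\begin{prop}\label{prop:top}
\textup{\textbf{(a)}}~If a continuous mapping of a simplex to itself sends every face into the same face, then its image contains the center of the simplex.

\textup{\textbf{(b)}}~Let $m\ge1$, and let $F\colon\{0,1,\ldots,2m\}^d\to\mathbb{R}^d$ be a mapping such that
\begin{itemize}
\item every point is at distance at most $m$ from its image;
\item the images of neighbors are at distance at most $c$.
\end{itemize}
Then some value of $F$ is at distance at most $cd$ from the center $z=(m,\ldots,m)$.
\end{prop}

\begin{proof}
(a) For a one-point simplex there is nothing to prove. Otherwise the boundary $\partial\Delta$ is a sphere, and our mapping $\Phi$ sends it to itself. The restriction of $\Phi$ to $\partial\Delta$ is homotopic to the identity, since the segment between $\mu$ and $\Phi(\mu)$ stays in every face that contains $\mu$. Suppose that $\Phi$ misses the center. Composing $\Phi$ with the radial projection from the center, we extend this restriction to a continuous mapping $\Delta\to\partial\Delta$. So the restriction is also homotopic to a constant. This is impossible, because a sphere is not contractible.

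(b) Extend $F$ to the cube $[0,2m]^d$ by multilinear interpolation in each unit cell. This interpolation reproduces the identity mapping, so we still have $\|F(l)-l\|\le m$ for all points $l$ of the cube. Therefore $l\mapsto z+l-F(l)$ is a continuous mapping of the cube to itself. By Brouwer's theorem it has a fixed point $l$, and then $F(l)=z$. Thus $z$ is a convex combination of the images of the vertices of one cell. These images are at distance at most $cd$ from each other, and hence from $z$.
\end{proof}

\section{Splitting a set without polynomial factors}\label{sec:split}

The first consequence of Theorem~\ref{thm:pointwise} is purely combinatorial. For a finite set $A$ of tuples and a term $t=(I\cnd J)$, let
$$
N_t(A)=\max_v\ \#\{x_I : x\in A,\ x_J=v\}.
$$
For an unconditional term this is the size of a projection of $A$; in general it is the size of the largest section of a projection.

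One cannot just replace $H_t$ by $\log N_t(A)$ in an entropy inequality, since the set has to be split first. For example, the inequality $H(\xi_1)+H(\xi_2\cnd\xi_1)\le H(\xi_1,\xi_2)$ corresponds to the following fact: a set of at most $ab$ pairs is the union of a set with at most $a$ first coordinates and a set with at most $b$ pairs for each first coordinate. Romashchenko, Shen and Vereshchagin~\cite{rsv} gave a translation of this kind for every inequality, but their bounds have an additional factor, polynomial in the length of the strings. This factor was known to be unnecessary in some examples, including submodularity (see~\cite[Q3]{open}). In fact it is never needed.

\begin{thm}\label{thm:split}
Let \eqref{eq:general} be a valid inequality with real coefficients. Let $A$ be a finite non-empty set of tuples, and let $a_s$ \textup($s\in L$\textup) be positive numbers such that
$$
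\prod_{t\in R}N_t(A)^{\beta_t}\le\prod_{s\in L}a_s^{\alpha_s}.
$$
Then $A$ can be split into parts $A_s$ \textup($s\in L$\textup), some of them possibly empty, such that $N_s(A_s)\le a_s$ for every $s\in L$.
\end{thm}

\noindent
\emph{Remark:} Not even a constant factor is lost. The special case where the terms on the left are unconditional and all the $a_s$ are equal follows from the entropic bound for disjunctive Datalog rules~\cite{panda}.

\begin{proof}
For $t=(I\cnd J)\in R$, let $p_t(u\cnd v)=1/N_t(A)$ if some $x\in A$ has $x_I=u$ and $x_J=v$, and let $p_t(u\cnd v)=0$ otherwise. This is a weight. Theorem~\ref{thm:pointwise} gives weights $q_s$ such that
$$
\prod_{s\in L}q_s(x)^{\alpha_s}\ge\prod_{t\in R}N_t(A)^{-\beta_t}\ge\prod_{s\in L}(1/a_s)^{\alpha_s}
$$
for every $x\in A$. So for each $x\in A$ there is some $s$ with $q_s(x)\ge1/a_s$. Choose one such $s$ and put $x$ into $A_s$. For every $v$ there are at most $a_s$ values $u$ with $q_s(u\cnd v)\ge1/a_s$, and therefore $N_s(A_s)\le a_s$.
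\end{proof}

\section{Combination with on-line covering}\label{sec:main}

We now return to complexities. It is natural to apply Theorem~\ref{thm:pointwise} to the weights $2^{-\KP(u)}$ and to feed the resulting weights to the coding theorem. This does not work directly. The function $\KP$ is only approximated from above, the set of tuples is infinite, and the solution provided by topology may change completely each time new data appear. So this solution need not be lower semicomputable.

Fortunately, there is no need to compute it. We use it only as a witness that some covering problem has a cheap solution. Another cheap solution is then produced by the weighted vertex cover algorithm of Bar-Yehuda and Even~\cite{be}, which works on-line. We recall their argument in the form we need.

Suppose that we have a countable set of \emph{items}, each with a positive rational \emph{price} that can be computed from the item. A \emph{request} is a finite non-empty list of items. A set of items \emph{serves} a request if it contains at least one item from this list. The price of a set is the sum of the prices of its elements.

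\begin{prop}[Bar-Yehuda and Even]\label{prop:online}
Consider an enumerable family of requests with at most $r$ items each. Assume that every finite subfamily is served by some set of price at most $B$. Then the entire family is served by an enumerable set of price at most $rB$.
\end{prop}

\begin{proof}
We pay for items in installments, and enumerate an item as soon as its price is paid in full. When a request $e$ appears, we find the smallest unpaid amount $\delta_e\ge0$ among its items, and pay $\delta_e$ for each item of $e$. After that $e$ is served. No item is ever overpaid.

Consider any moment of this process, and let $Z$ be a set of price at most $B$ that serves the requests seen so far. Summing over these requests, we get
$$
\sum_e\delta_e\le\sum_{z\in Z}\ \sum_{e\ni z}\delta_e\le B,
$$
since the inner sum is the amount paid for $z$. The total price of the enumerated items is at most the total payment, which is at most $r\sum_e\delta_e\le rB$.
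\end{proof}

Here is our main result.

\begin{thm}\label{thm:main}
Assume that the inequality
\begin{equation}\label{eq:plain}
\sum_{I\in L}\alpha_I H(\xi_I)\le\sum_{J\in R}\beta_J H(\xi_J)
\end{equation}
is valid and that its coefficients are computable real numbers. Then there exists a constant $c$ such that
$$
\sum_{I\in L}\alpha_I \KP(x_I)\le\sum_{J\in R}\beta_J \KP(x_J)+c
$$
for all tuples of strings $x=(x_1,\ldots,x_n)$.
\end{thm}

\noindent
\emph{Remark:} Conditional terms reduce to unconditional ones by the formula for a pair. So $H(\xi_I\cnd\xi_J)$ may be translated as $\KP(x_I\cnd x_J,\KP(x_J))$ on either side, and also as $\KP(x_I\cnd x_J)$ on the right-hand side. The latter translation is not allowed on the left: the difference $\KP(v)+\KP(u\cnd v)-\KP(u,v)$ is unbounded~\cite{gacs}.

\medskip

Let $d=2^n-1$, and index the coordinates of $\mathbb{R}^d$ by the non-empty subsets of $\{1,\ldots,n\}$. The \emph{profile} of a tuple $x$ is the vector $\prof(x)$ with coordinates $\KP(x_I)$. We say that a vector $k$ \emph{violates} \eqref{eq:plain} if $\sum_{I\in L}\alpha_Ik_I>\sum_{J\in R}\beta_Jk_J$.

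\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove a slightly more general statement, in which nothing is assumed about the computability of the coefficients. Let $1_L$ be the vector whose coordinates are equal to $1$ for $I\in L$ and to $0$ for all other $I$.

\begin{lem}\label{lem:main}
Let \eqref{eq:plain} be a valid inequality with real coefficients, and let $V\subset\mathbb{Z}^d$ be an enumerable set of vectors that violate it. Then there is an integer $c_0$ such that $\prof(x)-c_01_L\notin V$ for every tuple $x$.
\end{lem}

\begin{proof}[Proof of the lemma]
Let $r=|L|$. The items are the triples $(I,u,j)$, where $I\in L$, $u$ is a tuple of $|I|$ strings, and $j$ is an integer. The price of such an item is $2^{-j}$; buying it means, informally, giving $u$ a description of length $j$. For every tuple $x$ and every $k\in V$ such that $\KP(x_J)\le k_J$ for all $J\in R$, we form the request
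$$
\{(I,x_I,k_I) : I\in L\}.
$$
This family of requests is enumerable.

Consider finitely many requests. For each of them fix a pair $(x,k)$ that produces it, and let $A$ be the set of the tuples $x$ obtained in this way. By Kraft's inequality, $p_J(u)=2^{-\KP(u)}$ is a weight for each $J\in R$. Theorem~\ref{thm:pointwise} provides weights $q_I$ such that each of our pairs $(x,k)$ satisfies
$$
\sum_{I\in L}\alpha_I\log\frac1{q_I(x_I)}\ \le\ \sum_{J\in R}\beta_J\KP(x_J)\ \le\ \sum_{J\in R}\beta_Jk_J\ <\ \sum_{I\in L}\alpha_Ik_I.
$$
Hence $2^{-k_I}<q_I(x_I)$ for at least one $I\in L$. This means that all the chosen requests are served by the set
$$
Z=\{(I,u,j) : 2^{-j}\le q_I(u)\}.
$$
For fixed $I$ and $u$, the prices of the corresponding items of $Z$ form a geometric series with sum at most $2q_I(u)$. So the price of $Z$ is at most $2r$.

By Proposition~\ref{prop:online}, all the requests are served by an enumerable set $S$ of price at most $2r^2$. Let $P(u)$ be the total price of the items in $S$ whose second component is $u$. The function $P$ is lower semicomputable and has a finite sum. By the coding theorem there is an integer $c_0$ such that
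\begin{equation}\label{eq:coding}
\KP(u)<j+c_0\qquad\text{for all $(I,u,j)\in S$.}
\end{equation}

Now suppose that $k=\prof(x)-c_01_L$ belongs to $V$. Since $L$ and $R$ are disjoint, we have $k_J=\KP(x_J)$ for $J\in R$, so the pair $(x,k)$ produces a request. Thus $S$ contains the item $(I,x_I,\KP(x_I)-c_0)$ for some $I\in L$. Then \eqref{eq:coding} gives $\KP(x_I)<\KP(x_I)$, a contradiction.
\end{proof}

To get the theorem, let $V$ be the set of \emph{all} integer vectors that violate \eqref{eq:plain}. This set is enumerable, because a strict inequality between computable reals can be confirmed in finite time. The lemma says that
$$
\sum_{I\in L}\alpha_I(\KP(x_I)-c_0)\le\sum_{J\in R}\beta_J\KP(x_J)
$$
for all $x$, so we may take $c=c_0\sum_{I\in L}\alpha_I$.
\end{proof}

The algorithm in Lemma~\ref{lem:main} never looks at the coefficients. This lets us transfer some non-linear statements as well. The \emph{entropy vector} of a random tuple $\xi$ is the vector with coordinates $H(\xi_I)$. Let $\Gamma\subset\mathbb{R}^d$ be the closure of the set of all entropy vectors. It is a convex cone~\cite{zy97}.

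\begin{thm}\label{thm:max}
Let $\lambda_1,\ldots,\lambda_m$ be linear forms on $\mathbb{R}^d$ with computable coefficients. If $\max_i\lambda_i(h)\ge0$ for every entropy vector $h$, then there exists a constant $c$ such that $\max_i\lambda_i(\prof(x))\ge-c$ for every tuple $x$.
\end{thm}

\begin{proof}
By continuity, the assumption holds for all $h\in\Gamma$. So the image of $\Gamma$ under $(\lambda_1,\ldots,\lambda_m)$ is a convex cone that does not meet the open negative orthant. A separating hyperplane gives numbers $\theta_i\ge0$, not all zero and possibly not computable, such that $\lambda=\sum_i\theta_i\lambda_i$ is non-negative on $\Gamma$. The set $V$ of integer vectors on which all the $\lambda_i$ are negative is enumerable, and its elements violate the valid inequality $\lambda\ge0$. If $\lambda$ has no negative coefficients, then no profile belongs to $V$. Otherwise Lemma~\ref{lem:main} shows that every profile is at a bounded distance from an integer vector outside $V$. In both cases the statement follows.
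\end{proof}

Hence every statement about entropies that is built from such inequalities $\lambda_i\ge0$ using ``and'' and ``or'' passes to prefix complexity with $O(1)$-precision: write it as a conjunction of disjunctions and apply Theorem~\ref{thm:max} to each disjunction.

One case is left open. If the coefficients of an inequality are not computable, our argument proves it with $O(1)$-precision only for complexity relativized to an oracle that computes them. We do not know whether this oracle can be removed. It would be enough to show that all profiles lie at a bounded distance from $\Gamma$, but this does not follow from our proof, since $c_0$ depends on the complexity of the inequality.

\section{The converse direction}\label{sec:converse}

Theorem~\ref{thm:main} says that profiles cannot go far beyond a computable supporting hyperplane of $\Gamma$. We finish by showing that they fill the inner part of $\Gamma$ with the same precision. For entropies, the analogous statement is a theorem of Mat\'u\v s~\cite{matus2}: every interior point of $\Gamma$ is an entropy vector. For complexities we use the method of~\cite{rs} in its original form, with the lengths of prefixes of random strings as parameters.

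\begin{thm}\label{thm:converse}
For every $n$ and every $\eps>0$ there exists a constant $c$ with the following property. If $\Gamma$ contains the closed ball of radius $\eps\|v\|$ around a vector $v$, then there exists a tuple $x$ such that $|\KP(x_I)-v_I|\le c$ for all $I$.
\end{thm}

\noindent
\emph{Remark:} Some margin is necessary even for $n=2$. The vector $(N,N,2N)$ belongs to $\Gamma$. But if $\KP(x)=N+O(1)$, then $\KP(x,N)=N+O(1)$, and the formula for a pair gives $\KP(x\cnd N,\KP(N))=N-\KP(N)+O(1)$. If the same is true for $y$, then $\KP(x,y)\le2N-\KP(N)+O(1)$, and $\KP(N)$ is unbounded.

\begin{proof}
Let $M=\|v\|$. We may assume that $M$ is large in terms of $n$ and $\eps$; for bounded $M$ any fixed tuple will do if $c$ is big enough.

We begin with a rough approximation. Take $\lceil M\rceil$ independent samples of a fixed random tuple $\xi$, and let $y_i$ be the sequence of values of $\xi_i$. Then $\KP(y_I)/M$ tends to $H(\xi_I)$ almost surely (see~\cite[Chapter~7]{suv}). For every $\eta>0$, the intersection of $\Gamma$ with the unit ball is covered by finitely many balls of radius $\eta/2$ centered at entropy vectors. Therefore, for large $M$, \emph{every vector in $\Gamma$ of norm at most $M$ is at distance at most $\eta M$ from some profile}.

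To correct the error, we give each non-empty group $J$ of strings some common random bits. The effect of $l_J$ such bits for each $J$ is described by the linear operator $T$ on $\mathbb{R}^d$ with
$$
(Tl)_I=\sum_{J\colon J\cap I\ne\varnothing}l_J.
$$
This operator is invertible. Indeed, let $U=\{1,\ldots,n\}$ and $(Tl)_\varnothing=0$. Then $\sum_{J\subseteq I}l_J=(Tl)_U-(Tl)_{U\setminus I}$ for every $I$, and these sums determine all the $l_I$ by induction on $|I|$.

Let $m=\lfloor\eps M/d\rfloor$ and $z=(m,\ldots,m)$. Since $\|Tz\|\le\eps M$, the vector $w=v-Tz$ belongs to $\Gamma$. Its coordinates are non-negative and do not exceed those of $v$, so $\|w\|\le M$. Fix $\eta\in(0,1)$ such that $\eta\|T^{-1}\|\le\eps/(2d)$, and take a tuple $y$ with $\|\prof(y)-w\|\le\eta M$.

Next, choose strings $b_J$ of length $2m$, one for each non-empty $J$, whose joint complexity given $y$ is at least $2md$; they exist by counting. For a point $l$ of the grid $\{0,1,\ldots,2m\}^d$, let $x_i(l)$ be (the encoding of) the list that consists of $y_i$ and of the $l_J$-bit prefixes of $b_J$ for all $J\ni i$. The tuple $x(l)$ has the following properties.
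\begin{itemize}
\item $\prof(x(l))=\prof(y)+Tl+O(\log M)$. Indeed, $x_I(l)$ consists of $y_I$ and of several prefixes of total length $(Tl)_I$. The complexity of these prefixes given $y_I$ is $(Tl)_I+O(\log M)$: if it were smaller, we could append the missing bits and get too short a description of all the $b_J$ given $y$. It remains to apply the formula for a pair, noting that $\KP(y_I)\le2M$.
\item If $l$ and $l'$ are neighbors, then $\prof(x(l))=\prof(x(l'))+O(1)$. Indeed, $x_I(l')$ is obtained from $x_I(l)$ by adding or deleting the same last bit in all the copies of one prefix.
\end{itemize}

Consider the mapping
$$
F(l)=T^{-1}\bigl(\prof(x(l))-w\bigr).
$$
By the first property, it moves each point by at most $\eps M/(2d)+O(\log M)$, which is less than $m$ for large $M$. By the second one, it sends neighbors to points at distance $O(1)$. Proposition~\ref{prop:top}(b) gives a grid point $l$ with $F(l)=z+O(1)$. For this point, $\prof(x(l))=w+Tz+O(1)=v+O(1)$.
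\end{proof}

\end{document}
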